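# Sharp non-uniqueness for third grade fluids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that $H^2$ solutions of the three-dimensional third grade fluid equations are not unique. One small force in $C^\infty_tL^2_x$ produces, from rest, a continuum of solutions in $C^\infty_t(H^2\cap C^1)$. The threshold is exact: in dimension $d=2,3$, Lipschitz solutions starting from rest are unique for all compactly supported forces in $L^1_tL^q_x$ if and only if $q\ge d$. For the stochastic equations in three dimensions, pathwise uniqueness and uniqueness in law can both fail.

## 1. Introduction

Let $d\in\{2,3\}$. Let $D$ be $\mathbb R^d$, $\mathbb T^d$, or a smooth bounded domain with the no-slip condition. Put $L=\nabla u=(\partial_ju_i)$ and $A=L+L^T$. The third grade fluid equations are $\operatorname{div}u=0$ and

$$
\partial_t(u-\alpha\Delta u)+u\cdot\nabla u+\nabla p=\nu\Delta u+\operatorname{div}\big[\alpha(u\cdot\nabla A+L^TA+AL)+\alpha_2A^2+\beta|A|^2A\big]+f. \tag{1}
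$$

Throughout, $\alpha=\alpha_1>0$, $\nu,\beta\ge0$ and $\alpha_2\in\mathbb R$ are arbitrary. Second grade fluids and the Euler-$\alpha$ equations are therefore included.

### Previous results

Local well-posedness, and global well-posedness for small data, are known in $H^3$ (Amrouche–Cioranescu [2], Bernard [4]). Bresch and Lemoine [5] proved existence and uniqueness results in $W^{2,q}$ for $q>3$.

For large data, $\beta>0$ and forces in $L^\infty_tL^2_x$, Busuioc and Iftimie [7] constructed global $H^2$ solutions on $\mathbb R^d$ and proved uniqueness for $d=2$. Uniqueness for $d=3$ has remained open; see the introduction of [15].

Under restrictions on the coefficients, Paicu [13] constructed global $H^1$ solutions. Nouira, Cipriano and Tahraoui [12] constructed $H^1$ martingale solutions in bounded domains, and wrote that they did not expect uniqueness. Uniqueness is known for the different model with $\alpha=0$ [10, 15].

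Beekie and Novack [3] proved non-uniqueness for the unforced Euler-$\alpha$ equations in $C_tH^s$ for some $s>1$. I know of no earlier non-uniqueness result for (1) with $\beta>0$.

### New results

Let $V$ be the space of divergence-free fields in $H^1_0$, where $H_0^1=H^1$ if there is no boundary. A *Lipschitz solution* is a field $u\in C([0,T];L^2)\cap L^\infty(0,T;V\cap W^{1,\infty})$ that satisfies (1) against test fields in $V\cap H^2$.

**Theorem 1 (non-uniqueness).** Let $T>0$. There are a force $f$ and Lipschitz solutions $u^\eta=U+w^\eta$ of (1), indexed by $\eta\in[0,\eta_0]$ with $\eta_0>0$, all with $u^\eta(0)=0$, such that:

1. The fields $f$ and $U$ are compactly supported in space, and smooth except at one point at time $0$. For all $1\le q<d$ and $s<1+d/2$,
$$f\in C^\infty([0,T];L^q),\qquad U\in C^\infty([0,T];C^1\cap W^{2,q}\cap H^s).$$
2. $w^\eta\in C^\infty([0,T];H^m)$ for every $m$.
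3. $u^\eta(t)\ne u^{\eta'}(t)$ whenever $\eta\neq\eta'$ and $t>0$.

For any given $q<d$, the norm $\sup_t\|f(t)\|_{L^q}$ can be made arbitrarily small.

For $d=3$, take $q=s=2$. This answers the uniqueness question in the Busuioc–Iftimie class negatively. The range $q<d$ is optimal:

**Theorem 2 (uniqueness at the endpoint).** If $\nabla u_0\in W^{1,d}$ and $f\in L^1(0,T;L^2\cap L^d)$, there is at most one Lipschitz solution with initial datum $u_0$.

**Corollary 3 (stochastic equations).** Let $d=3$, let $f$ be as in Theorem 1, and let $\mathcal B$ be a cylindrical Wiener process.

(a) The hypotheses of [12] imply neither pathwise uniqueness nor uniqueness in law.

(b) Let $\sigma_0$ be any operator that is Hilbert–Schmidt into every $H^m$. There is a continuous function $\varphi$, positive on $(0,T]$, with the following property. Equation (1) with additive noise $\varphi(t)\sigma_0\,d\mathcal B$ has two adapted solutions from rest, defined up to a common positive stopping time, with different laws.

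By Theorem 2, a force outside $L^1_tL^d_x$ is necessary for examples of this kind. We do not decide uniqueness of unforced solutions that are not Lipschitz.

### The mechanism

The force creates two short pulses of a rapidly oscillating shear in a small ball, a quarter wavelength out of phase. A weak stream crossing the ball displaces the first pulse and leaves a residual wave. The second pulse interacts with that wave through the normal stresses. This produces a mean stress proportional to the stream, with a large gain. The flow generated by that stress is the input for a larger ball nearby. Infinitely many such stages accumulate at time $0$.

Defining the force from a prescribed unstable flow follows Vishik [16] and Albritton–Brué–Colombo [1]. An outward cascade with a shooting argument is also used by Hou–Qin–Song–Zhang [11] for Navier–Stokes. Our amplifier is different, and is related to the anisotropic kinetic alpha effect [8].

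## 2. Preliminaries

Write $\|\cdot\|_m$ for the $H^m$ norm, and set $V^\infty=V\cap\bigcap_mH^m$. Let
$$\langle u,v\rangle=(u,v)+\alpha(\nabla u,\nabla v),$$
with norm $\|\cdot\|_V$. Define $\mathcal R:H^{-1}\to V$ by $\langle\mathcal Rg,\phi\rangle=(g,\phi)$ for all $\phi\in V$. Then $\Pi=\mathcal R(1-\alpha\Delta)$ is the orthogonal projection of $H_0^1$ onto $V$.

Stokes regularity [9, Ch. IV] gives, for $m\ge1$ and $v\in H^1_0$,

$$
\|\mathcal Rg\|_m\le C\|g\|_{m-2},\qquad \|\Pi v\|_m\le C\|v\|_m,\qquad \|(1-\Pi)v\|_m\le C(\|\operatorname{div}v\|_{m-1}+\|v\|_0). \tag{2}
$$

By duality with $\mathcal R:L^2\to H^2\subset W^{1,6}$, we also have, for $F$ compactly supported in $D$,

$$
\|\Pi v\|_0\le C\|v\|_0,\qquad \|\mathcal R\operatorname{div}\partial_1F\|_0\le C\|F\|_0,\qquad\|\mathcal R\operatorname{div}F\|_0\le C\|F\|_{L^{6/5}}. \tag{3}
$$

In particular, $\Pi$ extends to $L^2$.

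Since $\nabla(u\cdot\nabla u)=u\cdot\nabla L+L^2$, equation (1) is equivalent to
$$(1-\alpha\Delta)(\partial_tu+u\cdot\nabla u)+\nabla\pi=\operatorname{div}G(L)+f,$$
where
$$G(L)=\nu A+G_*(L),\qquad G_*(L)=Q(L)+\beta|A|^2A,\qquad Q(L)=2\alpha L^TL+\alpha_2A^2.$$
As in Shkoller's treatment of Euler-$\alpha$ [14], we apply $\mathcal R$ and obtain

$$
\partial_tu=\mathcal F(u)+\mathcal Rf,\qquad \mathcal F(u)=-\Pi(u\cdot\nabla u)+\mathcal R\operatorname{div}G(\nabla u). \tag{4}
$$

Let $u,w\in V^\infty$. Write $\Pi=1-(1-\Pi)$. Integration by parts, (2), and the identity $\operatorname{div}(u\cdot\nabla w)=\operatorname{tr}(\nabla u\nabla w)$ give

$$
|(\Pi(u\cdot\nabla w),w)_{H^m}|\le C\|w\|_m\sum_{j=1}^m\sum_{i=0}^{m+1-j}\big\||\nabla^iu|\,|\nabla^jw|\big\|_0. \tag{5}
$$

With the Moser product inequalities, this yields for $m\ge1$

$$
|(\mathcal F(u+w)-\mathcal F(u),w)_{H^m}|\le C_m(1+\|u\|_{W^{m+1,\infty}}+\|w\|_{W^{1,\infty}})^2\|w\|_m^2. \tag{6}
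$$

**Lemma 4.** Let $Z,h$ be continuous in time with values in $V^\infty$. For data in $V^\infty$, the equation $\partial_tw=\mathcal F(Z+w)+h$ has a unique local solution in $C^1_tV^\infty$. It continues while $\|w\|_3$ stays bounded. If it exists on a compact interval, so do the solutions with nearby data, and they depend continuously on the data in $V^\infty$.

*Proof.* Put $\bar u=Z+\Pi w$. In $H^m\cap H_0^1$, $m\geq4$, consider
$$\partial_tw+\bar u\cdot\nabla w=(1-\Pi)(\bar u\cdot\nabla\bar u)-\bar u\cdot\nabla Z+\mathcal R\operatorname{div}G(\nabla\bar u)+h.$$
By (2), the right side is a continuous polynomial map of $H^j\cap H_0^1$ into itself for every $j\ge3$. On bounded sets of $H^3$, its $H^m$ norm is at most $C(1+\|w\|_m)$.

The field $\bar u$ vanishes on $\partial D$. Iteration of the linear transport equation is therefore bounded in $H^m$ and contracts in $H^{m-1}$ for a short time. The solution continues in every $H^m$ while $\|w\|_3$ is bounded.

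For $z=(1-\Pi)w$, the equation reads $\partial_tw+\bar u\cdot\nabla z=\mathcal F(\bar u)+h\in V$. Pairing with $z$ gives $\frac d{dt}\|z\|_V^2\le C\|z\|_V^2$, so $z=0$. Uniqueness and continuous dependence follow from (6). ∎

### The kernel of $\mathcal R$

After a translation, assume that $\overline{B(0,4\ell)}\subset D$ for some small $\ell>0$.

**Lemma 5.** For $|x|,|x'|\le\ell$, the kernel of $\mathcal R$ is $\mathcal G(x-x')$ plus a smooth function. For $0<|x|\le2\ell$,
$$|\mathcal G(x)|\le C|x|^{-1},\qquad|\nabla^j\mathcal G(x)|\le C_j|x|^{2-d-j}\quad(j\ge1),\qquad\nabla\mathcal G=\alpha^{-1}\nabla E+O(|x|^{2-d}).$$
Here $E$ is the Stokes fundamental solution, with symbol $|\xi|^{-2}(I-\xi\otimes\xi/|\xi|^2)$.

*Proof.* Let $\Gamma_0$ and $\Gamma_1$ be the standard fundamental solutions of $-\Delta$ and $1-\alpha\Delta$. Put $\Theta=\alpha\Gamma_1-\Gamma_0$ and $\mathcal G=(I\Delta-\nabla^2)\Theta$. Explicitly,
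$$\Theta=\frac{e^{-|x|/\sqrt\alpha}-1}{4\pi|x|}\quad(d=3),\qquad \Theta=\frac{K_0(|x|/\sqrt\alpha)+\log|x|}{2\pi}\quad(d=2),$$
where $K_0$ is the modified Bessel function. The estimates follow from the expansions at $0$.

Cut off $\Theta$ between the radii $2\ell$ and $3\ell$, and let $\mathcal G_1$ be the resulting kernel. If $g$ is supported in $\overline{B(0,\ell)}$, then $\mathcal G_1*g$ is divergence free and compactly supported. Since $(1-\alpha\Delta)\Theta=-\Gamma_0$, the field $(1-\alpha\Delta)\mathcal G_1*g$ equals $g+S*g$ plus a gradient, with $S\in C_c^\infty$. Hence $\mathcal Rg=\mathcal G_1*g-\mathcal R(S*g)$. The last operator has a smooth kernel by (2). ∎

Define
$$M=Q(e_2\otimes e_1)=(2\alpha+\alpha_2)\,e_1\otimes e_1+\alpha_2\,e_2\otimes e_2,\qquad K=-\alpha^{-1}\sum_{j,l}M_{jl}\,\partial_lE_{1j}.$$
The function $K$ is odd and homogeneous of degree $1-d$. Its Fourier transform is a nonzero multiple of
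$$\xi_1|\xi|^{-4}(M_{11}|\xi|^2-M\xi\cdot\xi).$$
This does not vanish at $e_1+e_2$, because $M_{11}-M_{22}=2\alpha$. We may therefore fix a unit vector $\theta$ and $\rho\in(0,1/8)$ such that

$$
K>0\quad\text{on }\overline{B(\theta,3\rho)}. \tag{7}
$$

## 3. The force

For large $n$, set
$$x_n=2^{-n}\theta,\qquad r_n=\rho2^{-n},\qquad B_n=\overline{B(x_n,r_n)},\qquad t_n=1/n,\qquad I_n=[t_n,t_{n-1}],$$
$$\lambda_n=\log n,\qquad k_n=e^{\sqrt n},\qquad\kappa_n=k_n/r_n.$$
Stage $n$ takes place in $I_n\times B_n$, so $n$ decreases as time advances. Within a stage we drop the index from $r,\lambda,k,\kappa$.

Every positive power of $k$ dominates all powers of $n$, and every positive power of $1/r$ dominates all powers of $k$. Constants below do not depend on $n$.

Let $B$ be the unit ball. Fix $a\in C_c^\infty(B)$ with $\int a^2=1$. Use the variable $y=(x-x_n)/r$, and put $\nabla^\perp=e_2\partial_{y_1}-e_1\partial_{y_2}$. For a scalar function $h$, define the divergence-free fields
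$$W_1[h]=k^{-2}\nabla^\perp(ah\sin ky_1),\qquad W_2[h]=k^{-2}\nabla^\perp(ah\cos ky_1).$$

Fix a smooth nondecreasing $\chi$ that equals $0$ on $(-\infty,\frac14]$ and $1$ on $[\frac34,\infty)$. Put
$$\sigma_i(t)=\lambda\,\chi\Big(\frac{2(t-t_n)}{|I_n|}-i+1\Big),\qquad i=1,2.$$
Thus $\sigma_1$ rises from $0$ to $\lambda$ during the first half of $I_n$, and $\sigma_2$ does so during the second half.

Let $n_0>1/T$ be a large integer, fixed in Section 6. For $n>n_0$ and $t\in I_n$, define
$$U=rk^{-1/2}\big(\dot\sigma_1W_1[1]+\dot\sigma_2W_2[1]\big).$$
Set $U=0$ at all other times, and let
$$f=(1-\alpha\Delta)(\partial_tU+U\cdot\nabla U)-\operatorname{div}G(\nabla U).$$
On $I_n$, both fields are supported in $B_n$ and vanish near the endpoints in time. Moreover,

$$
|\partial_t^i\nabla^jU|\le C_{ij}\,n^{2i+3}k^{-1/2}\kappa^{j-1},\qquad|\partial_t^i\nabla^jf|\le C_{ij}\,\kappa^{j+1}. \tag{8}
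$$

Hence $\|\partial_t^iU\|_{C^1}\to0$ as $n\to\infty$. Also, for $s\ge0$,
$$\|\partial_t^iU\|_{W^{2,q}}+\|\partial_t^if\|_{L^q}\le C_i\,k\,r^{d/q-1},\qquad\|\partial_t^iU\|_{H^s}\le C_{i,s}\,k^{s-1}r^{1+d/2-s}.$$
These tend to zero for $q<d$ and $s<1+d/2$. This proves part 1 of Theorem 1 and the smallness of $f$.

By construction $U$ solves (1). The field $U+w$ solves it with the same force exactly when

$$
\partial_tw=\mathcal F(U+w)-\mathcal F(U)=\mathcal Lw+\frac\nu\alpha(\mathcal Rw-w)+\mathcal N(w), \tag{9}
$$

where
$$\mathcal Lw=-\Pi(U\cdot\nabla w+w\cdot\nabla U)+\mathcal R\operatorname{div}\big(DG_*(\nabla U)\nabla w\big),$$
$$\mathcal N(w)=-\Pi(w\cdot\nabla w)+\mathcal R\operatorname{div}\big(G_*(\nabla U+\nabla w)-G_*(\nabla U)-DG_*(\nabla U)\nabla w\big).$$

## 4. The linear amplifier

We measure perturbations away from the balls already used. Set
$$\Omega_n=\{\tfrac34\,2^{-n}\le|x|\le\ell\},\qquad X_n(g)=\max_{0\le j\le3}r_n^j\sup_{\Omega_n}|\nabla^jg|.$$
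Then $B_n\subset\Omega_n$, $\operatorname{dist}(B_n,\Omega_{n-1})\ge r_n$, and $X_{n-1}\le8X_n$. In stage $n$, define
$$|z|_*=r^{-d/2}\|z\|_{L^2(B_n)}+X_{n-1}(z),\qquad\mathcal E(z)=|z|_*+k^{-1/2}r^{1-d/2}\|z\|_V.$$
Finally, writing $g_1=g\cdot e_1$, put
$$\mathcal Kg=-r^{-1}\mathcal R\operatorname{div}\big(a(y)^2g_1M\big).$$

**Proposition 6.** Let $n$ be large and $t'\in I_n$. Let $\psi\in C^1([t_n,t'];V^\infty)$, and put $g=\psi(t_n)$ and $X=X_n(g)$. Suppose that $X>0$ and that
$$\mathcal E(\partial_t\psi-\mathcal L\psi)\le k^{-1/2}X\quad\text{on }[t_n,t'].$$
Then, on this interval,

$$
\|\psi(t)\|_{L^2(B_n)}\le C\lambda^2r^{d/2}X. \tag{10}
$$

If $t'=t_{n-1}$, then also

$$
X_{n-1}\big(\psi(t_{n-1})-\lambda^2\mathcal Kg\big)\le9X. \tag{11}
$$

*Proof.* Normalize $X=1$. The letter $P$ denotes quantities bounded by $Cn^C$.

**Step 1: rescaling.** We work in the variable $y$, replacing $U$ by $U/r$ and $\mathcal R$ by $r^{-2}\mathcal R$. The formula for $\mathcal L$ is unchanged, and $\mathcal Kg=-\mathcal R\operatorname{div}(a^2g_1M)$. The inner product becomes $r^2(u,v)+\alpha(\nabla u,\nabla v)$. With the corresponding norm,
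$$|z|_*=\|z\|_{L^2(B)}+X_{n-1}(z),\qquad\mathcal E(z)=|z|_*+k^{-1/2}\|z\|_V.$$
Put $\mu=\dot\sigma_1+\dot\sigma_2$. Then
$$0\le\mu\le P,\qquad \int_{I_n}\mu\,dt=2\lambda,\qquad|\nabla^jU|\le C_j\,\mu k^{j-3/2}.$$

For vector or matrix fields $F$ supported in $B$, the following bounds hold uniformly in $n$:

$$
\begin{gathered}
|\Pi F|_*+|\mathcal R\operatorname{div}F|_*+|\mathcal R\operatorname{div}\partial_1F|_*\le C\|F\|_0,\\
\|\Pi F\|_V\le C\|F\|_1,\qquad\|\mathcal R\operatorname{div}F\|_V\le C\|F\|_0,\qquad\|\mathcal R\operatorname{div}F\|_{H^3(B)}\le C\|F\|_3.
\end{gathered} \tag{12}
$$

Indeed, Lemma 5 and the separation of $B_n$ from $\Omega_{n-1}$ bound all the $X_{n-1}$ terms by $C\|F\|_{L^1}$. The first two bounds of (3) are scale invariant. On $B$, the operator $\mathcal R\operatorname{div}$ is a convolution with a kernel bounded by $C|y|^{1-d}$, plus a uniformly smoothing operator. The two $V$ bounds follow from the definitions.

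**Step 2: stability.** We have
$$|\langle\Pi(U\cdot\nabla z),z\rangle|=|\langle U\cdot\nabla z,z\rangle|\le C\|\nabla U\|_{L^\infty}\|z\|_V^2.$$
Together with (12), this gives
$$|\mathcal Lz|_*\le C\mu k^{-1/2}\big(\|z\|_V+|z|_*\big),\qquad
\langle\mathcal Lz,z\rangle\le C\mu\big(k^{-1/2}\|z\|_V+k^{1/2}|z|_*\big)\|z\|_V.$$
Therefore $\frac d{dt}\mathcal E(z)\le C\mu\,\mathcal E(z)+\mathcal E(\partial_tz-\mathcal Lz)$. Since $e^{C\lambda}\le P$, it follows that

$$
\mathcal E(z(t))\le P\int_{t_n}^t\mathcal E(\partial_tz-\mathcal Lz)\,ds\qquad\text{if }z(t_n)=0. \tag{13}
$$

**Step 3: an approximate solution.** Set
$$v=g+\sigma_1\sigma_2\,\mathcal Kg,\qquad h_1=\int_{t_n}^t\dot\sigma_2v_1\,ds,\qquad h_2=-\int_{t_n}^t\dot\sigma_1v_1\,ds,$$
$$\omega=k^{1/2}\big(W_1[h_1]+W_2[h_2]\big).$$
The second pulse starts after the first has ended. Hence

$$
\dot\sigma_1h_1=0,\qquad h_2=-\sigma_1g_1,\qquad\partial_tv=\sigma_1\dot\sigma_2\,\mathcal Kg. \tag{14}
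$$

By (12), the $H^3(B)$ norms of $v,h_1,h_2$ are at most $P$. Thus $\|\omega\|_j\le Pk^{j-1/2}$ for $j=0,1,2$.

*Transport terms.* Direct differentiation gives
$$v\cdot\nabla W_1[1]=kW_2[v_1]+R_1,\qquad v\cdot\nabla W_2[1]=-kW_1[v_1]+R_2,$$
with $\|R_i\|_j\le Pk^{j-1}$ for $j=0,1$. The leading terms of $v\cdot\nabla U$ therefore cancel $\partial_t\omega$. Consequently
$$F:=\partial_t\omega+v\cdot\nabla U+U\cdot\nabla v+U\cdot\nabla\omega+\omega\cdot\nabla U$$
is supported in $B$ and satisfies $\|F\|_0\le Pk^{-1}$ and $\|F\|_1\le P$. By (12), $\mathcal E(\Pi F)\le Pk^{-1/2}$.

*Stress terms.* We have
$$\nabla U=-k^{-1/2}a\,(\dot\sigma_1\sin ky_1+\dot\sigma_2\cos ky_1)\,e_2\otimes e_1+O_{L^\infty}(Pk^{-3/2}),$$
$$\nabla\omega=-k^{1/2}a\,(h_1\sin ky_1+h_2\cos ky_1)\,e_2\otimes e_1+O_{L^2}(Pk^{-1/2}).$$
In $DG_*(\nabla U)\nabla(v+\omega)$, the contributions of $\nabla v$ and of the cubic part of $G_*$ are $O_{L^2}(Pk^{-1/2})$. The leading contribution is
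$$2a^2(\dot\sigma_1\sin ky_1+\dot\sigma_2\cos ky_1)(h_1\sin ky_1+h_2\cos ky_1)M.$$
Thus
$$DG_*(\nabla U)\nabla(v+\omega)=a^2(\dot\sigma_1h_1+\dot\sigma_2h_2)M+S_{\rm osc}+S_{\rm err}.$$
All terms are supported in $B$. They satisfy $\|S_{\rm err}\|_0\le Pk^{-1/2}$ and
$$S_{\rm osc}=(b_1\cos2ky_1+b_2\sin2ky_1)M,\qquad\|b_i\|_1\le P.$$

By (14), applying $\mathcal R\operatorname{div}$ to the first term gives exactly $\partial_tv$. Integrating the trigonometric factors, we can write $S_{\rm osc}=\partial_1S'+S''$ with $S',S''$ supported in $B$ and $\|S'\|_0+\|S''\|_0\le Pk^{-1}$. So (12) gives
$$|\mathcal R\operatorname{div}S_{\rm osc}|_*\le Pk^{-1},\qquad\|\mathcal R\operatorname{div}S_{\rm osc}\|_V\le P.$$
Since $\Pi\partial_t\omega=\partial_t\omega$, we have
$$(\partial_t-\mathcal L)(v+\omega)=\Pi F-\mathcal R\operatorname{div}(S_{\rm osc}+S_{\rm err}),$$
and the $\mathcal E$ norm of this residual is at most $Pk^{-1/2}$.

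**Step 4: conclusion.** Apply (13) to $z=\psi-v-\omega$. It gives $\mathcal E(z)\le Pk^{-1/2}\le1$ for large $n$. Since $\|v\|_{L^2(B)}\le C\lambda^2$ and $\|\omega\|_0\le1$, we obtain (10).

At the final time, $\psi-\lambda^2\mathcal Kg=g+\omega+z$. The field $\omega$ vanishes near $\Omega_{n-1}$, so (11) follows. ∎

## 5. One nonlinear stage

Define the global norms
$$[w]_{m,n}=\sum_{j=1}^m\kappa_n^{1-j}\|w\|_j,\qquad Y_n(w)=r_n^{-2/3}\|w\|_0+[w]_{6,n}.$$
For large $n$ we have $[w]_{m,n-1}\le3^m[w]_{m,n}$ and $Y_{n-1}\le3^6Y_n$.

Suppose that $w$ solves (9) on part of $I_n$, with $\|w\|_{W^{1,\infty}}\le1$. By (8), $\|U\|_{W^{j,\infty}}\le C_j\kappa^{j-1}$. Then (2), (5) and the Moser inequalities give
$$\frac d{dt}\|w\|_j\le C_j\sum_{i=1}^j\kappa^{j-i}\|w\|_i+C_j\kappa^j\|w\|_{L^2(B_n)}.$$
The last term comes from $w\cdot\nabla U$. Summing over $j$,

$$
\frac d{dt}[w]_{m,n}\le C_m[w]_{m,n}+C_m\kappa\|w\|_{L^2(B_n)}. \tag{15}
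$$

The geometry gives $\mathcal K$ a positivity property. Suppose that $g_1\ge0$ on $B_n$, and put $\bar g=r^{-d}\int a(y)^2g_1\,dx$. For $x\in B_{n-1}$, Lemma 5 gives
$$(\mathcal Kg)_1(x)=r^{-1}\int_{B_n}\big(K(x-x')+O(r^{2-d})\big)\,a\Big(\frac{x'-x_n}r\Big)^2g_1(x')\,dx'.$$
Here $2^n(x-x')\in\overline{B(\theta,3\rho)}$. By (7) and the kernel bounds, there are constants $c_0,C_0>0$ such that, for large $n$,

$$
\min_{B_{n-1}}(\mathcal Kg)_1\ge c_0\bar g,\qquad X_{n-1}(\mathcal Kg)\le C_0\bar g. \tag{16}
$$

Fix a divergence-free $\zeta\in C_c^\infty(B(0,2))$ equal to $e_1$ on $B$, and put
$$C_*=\max\{4C_0/c_0,\ \|\zeta\|_{C^3}\}.$$
Call $g\in V^\infty$ **$n$-good** if
$$0<X_n(g)\le C_*\min_{B_n}g_1\qquad\text{and}\qquad Y_n(g)\le k_n^2X_n(g).$$

**Proposition 7.** There are $c,C>0$ such that the following holds for all large $n$. Let $g$ be $n$-good, with $X:=X_n(g)\le r_n^{16}$. Then the solution of (9) with $w(t_n)=g$ exists on $I_n$, and there

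$$
\|w\|_{W^{1,\infty}}\le1,\qquad\|w\|_{L^2(B_n)}\le C\lambda_n^2r_n^{d/2}X. \tag{17}
$$

Moreover, $w(t_{n-1})$ is $(n-1)$-good and

$$
c\lambda_n^2X\le X_{n-1}(w(t_{n-1}))\le C\lambda_n^2X. \tag{18}
$$

*Proof.* Consider an interval $[t_n,t']\subset I_n$ on which $Y_n(w)\le k^3X$. On it,
$$\|w\|_6\le\kappa^5k^3r^{16}\le r,$$
so $\|w\|_{W^{1,\infty}}\le Cr\le1$.

Since $H^2\subset L^\infty$, every $z\in V^\infty$ satisfies
$$\mathcal E(z)\le C\max_{0\le j\le3}r^j\|z\|_{j+2}+Cr^{-1/2}\|z\|_1.$$
Using (2), we obtain
$$\mathcal E(\mathcal Rw)\le C\big(r^{-1/2}\|w\|_0+rk^2[w]_{3,n}\big)\le Cr^{1/6}k^3X.$$
Also $\|\mathcal N(w)\|_5\le C\kappa^4\|w\|_6^2$, so
$$\mathcal E(\mathcal N(w))\le C\kappa^{15}Y_n(w)^2\le Ck^{21}rX.$$
Both bounds are $o(k^{-1/2})X$. Hence Proposition 6 applies to $\psi=e^{\nu(t-t_n)/\alpha}w$, and (17) holds on $[t_n,t']$.

Next apply (3) to (9). Hölder's inequality on $B_n$ gives $\|\nabla w\|_{L^{6/5}(B_n)}\le Cr^{d/3}\|w\|_1$. Therefore
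$$\frac d{dt}\|w\|_0\le C\|w\|_0+C\big(\|U\|_{L^\infty}+r^{d/3}+\|w\|_{W^{1,\infty}}\big)\|w\|_1\le Cr^{2/3}Y_n(w).$$
Combining this with (15) and (17),
$$\frac d{dt}Y_n(w)\le CY_n(w)+Ck\lambda^2X.$$
Thus $Y_n(w)\le Ck^2X$, which is less than $\frac12k^3X$ for large $n$. By continuity and Lemma 4, the solution and these bounds extend to all of $I_n$.

Since $g$ is good, $X/C_*\le\bar g\le X$. As $\lambda_n\to\infty$, (11) and (16) give, for large $n$,
$$\min_{B_{n-1}}\psi_1(t_{n-1})\ge\tfrac12c_0\lambda^2\bar g,\qquad X_{n-1}(\psi(t_{n-1}))\le2C_0\lambda^2\bar g.$$
The field $w(t_{n-1})$ is $\psi(t_{n-1})$ times a number in $[\frac12,1]$. This proves (18) and the first condition for being $(n-1)$-good.

The second condition follows from
$$Y_{n-1}(w(t_{n-1}))\le Ck_n^2X\le k_{n-1}^2\,c\lambda_n^2X,$$
which holds for large $n$ because $k_n/k_{n-1}\to1$. ∎

## 6. Proof of Theorem 1

Choose $n_0$ so large that, for all $n>n_0$:

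- Proposition 7 holds, and $c\lambda_n^2\ge2^{17}$.
- The field $\zeta_n=\zeta((\cdot-x_n)/r_n)$ is $n$-good. This is possible because $1\le X_n(\zeta_n)\le C_*$ and $Y_n(\zeta_n)\le C$.

**Shooting.** Fix $N>n_0$. Solve (9) with $w(t_N)=\varepsilon\zeta_N$, where $\varepsilon\ge0$, and put
$$\gamma_n(\varepsilon)=r_n^{-16}X_n(w(t_n)).$$
Call $\varepsilon$ *admissible* if the solution reaches $t_{n_0}$ and $\gamma_n(\varepsilon)\le1$ for $n_0<n\le N$. For positive admissible $\varepsilon$, Proposition 7 applies at every stage and gives $\gamma_{n-1}\ge2\gamma_n$.

Small $\varepsilon$ are admissible by the upper bound in (18). The admissible set is bounded. It is also closed. To see this, take a limit of admissible values. If its solution reaches $t_n$ with $n>n_0$, then $\gamma_n\le1$ by continuous dependence, and Proposition 7 continues the solution to $t_{n-1}$. Now use downward induction on $n$.

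Let $[0,\varepsilon_*]$ be the component of the admissible set that contains $0$. Some $\gamma_n(\varepsilon_*)$ with $n>n_0$ equals $1$, since otherwise slightly larger values would be admissible by Lemma 4. Hence $\gamma_{n_0}(\varepsilon_*)\ge1$.

By the intermediate value theorem, for each $\eta\in(0,1]$ there is an admissible value whose solution $w^N$ satisfies

$$
X_{n_0}(w^N(t_{n_0}))=\eta\,r_{n_0}^{16}. \tag{19}
$$

**Uniform bounds.** Since $\lambda_j\to\infty$, (18) gives, for every $p$ and all $n_0<n\le N$,
$$X_n(w^N(t_n))\le\eta\prod_{j=n_0+1}^n(c\lambda_j^2)^{-1}\le C_p\,\eta\,2^{-pn}.$$
Now iterate (15), using (17), the comparison of consecutive norms, and $[\zeta_N]_{m,N}\le C_m$. We obtain
$$\sup_{I_n}\,[w^N]_{m,n}\le\sum_{j=n}^NC_m^{\,j-n+1}k_j^2\,X_j(w^N(t_j)).$$
Since $\kappa_n$ grows only exponentially, it follows that

$$
\sup_{I_n}\|w^N\|_m\le C_{m,p}\,\eta\,2^{-pn}\qquad\text{for all }m,p, \tag{20}
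$$

uniformly in $N$. By (8) and (9), all time derivatives obey bounds of the same form.

**The limit.** By Arzelà–Ascoli, a subsequence of $w^N$ converges in $C^\infty_{\rm loc}((0,t_{n_0}]\times\overline D)$. The limit $w^\eta$ solves (9) and satisfies (20). It also satisfies (19), because $\Omega_{n_0}$ is compact.

By (20), setting $w^\eta(0)=0$ gives an element of $C^\infty([0,t_{n_0}];V^\infty)$. Put $w^0=0$.

For $t\ge t_{n_0}$ we have $U=0$. There (6) gives $\frac d{dt}\|w\|_3\le C\|w\|_3$ as long as $\|w\|_3\le1$. Since $\|w^\eta(t_{n_0})\|_3\le C\eta$, the solution extends smoothly to $T$ for all $\eta\le\eta_0$, if $\eta_0$ is small.

The fields $u^\eta=U+w^\eta$ are Lipschitz solutions from rest with force $f$. By (19), they are pairwise distinct at time $t_{n_0}$. Inequality (6) gives forward and backward uniqueness on compact subintervals of $(0,T]$. They are therefore distinct at every positive time. ∎

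## 7. Proof of Theorem 2

We first show that every Lipschitz solution satisfies $\nabla^2u\in L^\infty(0,T;L^d)$.

Write $\nabla(1-\Pi)v=\mathcal T\operatorname{div}v$. When $D\neq\mathbb R^d$, extend $\mathcal T$ by zero on constants. We use the $L^d$ theory of the Stokes system ([9, Ch. IV], or Mikhlin's theorem when there is no boundary). It states that $\mathcal T$ and $\nabla\mathcal R\operatorname{div}$ are bounded on $L^d$ and on $W^{1,d}$, and that $\nabla\mathcal R$ maps $L^d$ to $W^{1,d}$.

Differentiating (4) gives, in the sense of distributions,

$$
\partial_tL+u\cdot\nabla L=-L^2+\mathcal T(\operatorname{tr}L^2)+\nabla\mathcal R\operatorname{div}G(L)+\nabla\mathcal Rf. \tag{21}
$$

Here the identity $\nabla(1-\Pi)(u\cdot\nabla u)=\mathcal T(\operatorname{tr}L^2)$ extends to Lipschitz $u\in V$ by approximation in $H^1\cap W^{1,6}$.

For $h>0$, define
$$\|F\|_{(h)}=\inf\big\{\|F_0\|_{L^d}+h\|F_1\|_{W^{1,d}}:\ F=F_0+F_1\big\}.$$
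The following maps are bounded in this norm, uniformly in $h$:

- linear operators that are bounded on both $L^d$ and $W^{1,d}$, including composition with the bi-Lipschitz flow of $u$;
- maps $F\mapsto\Psi(F)$ with $\Psi$ smooth, globally Lipschitz and $\Psi(0)=0$, as one sees from $\Psi(F)=[\Psi(F)-\Psi(F_1)]+\Psi(F_1)$.

Since $L$ is bounded, the polynomials in (21) can be replaced by such functions $\Psi$. Integrating (21) along the flow gives
$$\|L(t)\|_{(h)}\le Ch\big(\|\nabla u_0\|_{W^{1,d}}+\|f\|_{L^1L^d}\big)+C\int_0^t\|L(s)\|_{(h)}\,ds.$$
Hence $\|L(t)\|_{(h)}\le Ch$. Letting $h\to0$ and using weak compactness, we get $L\in L^\infty(0,T;W^{1,d})$.

Now let $u,\bar u$ be two solutions, and put $w=u-\bar u$. By the regularity just proved, $\partial_tw\in L^\infty(0,T;V)$. Pairing its equation with $w$ gives
$$\frac d{dt}\|w\|_V^2\le C\|w\|_V^2+C\big\||w|\,|\nabla^2\bar u|\big\|_0\,\|w\|_V.$$

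If $d=3$, then $\||w||\nabla^2\bar u|\|_0\le\|w\|_{L^6}\|\nabla^2\bar u\|_{L^3}\le C\|w\|_V$. Gronwall's lemma gives $w=0$.

If $d=2$, the same quantity is at most $C\|w\|_{L^\infty}$. Since $w$ is bounded in $H^2$, the Brezis–Gallouet inequality [6] gives
$$\|w\|_{L^\infty}\le C\|w\|_V\log\big(e+\|w\|_V^{-1}\big).$$
Osgood's lemma gives $w=0$. ∎

## 8. Proof of Corollary 3

**(a)** In [12], take zero initial datum, $\Phi(t,u)=f(t)$ and $\sigma=0$. The Lipschitz and growth hypotheses hold because $f\in C([0,T];L^2)$. Every $u^\eta$ is a solution on any stochastic basis, and the laws of these solutions are distinct Dirac masses.

**(b)** The process $\mathcal W=\mathcal R\sigma_0\mathcal B$ has continuous paths in $V^\infty$. Put
$$\tau=T\wedge\inf\{t:\|\mathcal W(t)\|_7\ge J\},$$
with $J$ so large that $\mathbb P(\tau=T)\ge\frac34$.

Let $\varphi$ be continuous and nondecreasing, with $\varphi(0)=0$. Set $Z^N(t)=\int_{t_N}^t\varphi\,d\mathcal W$ for $t\ge t_N$, and $Z^N=0$ earlier. On $[0,\tau]$, integration by parts gives
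$$\|Z^N(t)\|_7\le2J\varphi(t),\qquad\|Z^N(t)-Z^{N'}(t)\|_7\le2J\varphi(t\wedge t_N)\quad(N'>N).$$

Fix $\bar u\in\{u^0,u^{\eta_0}\}$. By Lemma 4, solve pathwise
$$\partial_ty^N=\mathcal F(\bar u+Z^N+y^N)-\mathcal F(\bar u),\qquad y^N=0\ \text{ on }[0,t_N].$$
These solutions are adapted. Suppose that the $H^4$ norms of $y^N,y^{N'}$ and the $H^7$ norms of $Z^N,Z^{N'}$ are at most $1$. Then (2) and (6) give
$$\frac d{dt}\|y^N\|_4\le\Lambda(t)\big(\|y^N\|_4+\|Z^N\|_7\big),$$
$$\frac d{dt}\|y^N-y^{N'}\|_1\le\Lambda(t)\big(\|y^N-y^{N'}\|_1+\|Z^N-Z^{N'}\|_7\big).$$
Here $\Lambda$ is deterministic and continuous on $(0,T]$. We take the same $\Lambda$ for both choices of $\bar u$.

Choose $\delta\in(0,1)$ with $4\delta<\|u^0(T)-u^{\eta_0}(T)\|_1$. Then choose $\varphi$, positive on $(0,T]$, so small that
$$2J\varphi\le\delta,\qquad\int_0^T2J\varphi(s)\Lambda(s)\exp\Big(\int_s^T\Lambda\Big)\,ds\le\delta.$$
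The first differential inequality shows that $y^N$ exists on $[0,\tau]$, with $\|y^N\|_4\le\delta$. The second, with dominated convergence, shows that $y^N$ is Cauchy in $C([0,\tau];V)$.

Thus $\bar u+Z^N+y^N$ converges to an adapted solution $u$ of the stochastic equation, with $u(0)=0$ and $\|u-\bar u\|_4\le2\delta$. For the two choices of $\bar u$, the random variables $u(\tau)$ lie in two disjoint balls of $V$, each with probability at least $\frac34$. Their laws differ. ∎
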